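\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Jumps of subdiagram counts and the complexity of Vassiliev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Vassiliev invariant of order $k$ can be computed in time polynomial in the
number $n$ of crossings, but the exponent of the known general algorithms
grows linearly with $k$. In this paper it is shown, under standard hypotheses
of complexity theory, that the exponent has to grow almost linearly.

Computing the $k$-th Taylor coefficient of the Jones polynomial of a knot is
$\#W[1]$-hard. The Exponential Time Hypothesis implies, for every large $k$,
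that time $O(n^{ck/\log k})$ suffices neither to compute this coefficient nor
to decide whether two knots have the same invariants of order at most $k$.
On the other hand, every integer invariant of order $k$ can be computed in
time $O(n^{k/3+o(k)})$.

The lower bounds come from iterated jumps of an invariant under exchanges of
adjacent chord ends. In such a jump all subdiagrams cancel, except those that
encode the solutions of a given system of constraints.
\end{abstract}
\maketitle

\section{Vassiliev invariants and the time needed to compute them.}
\label{sec:defs}

\subsection{Vassiliev invariants.}
All knots in this paper are oriented. A {\em singular knot} is allowed to have
finitely many transversal double points. A knot invariant $v$, with values in
an abelian group, is extended to singular knots by the rule
\begin{equation}\label{eq:vass}
v(K_\times)=v(K_+)-v(K_-),
\end{equation}
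where $K_+$ and $K_-$ have a positive and a negative crossing in place of one
double point of $K_\times$. It is a {\em Vassiliev invariant of order at most
$k$} if it vanishes whenever there are more than $k$ double points. It is
{\em additive} if $v(K_1\#K_2)=v(K_1)+v(K_2)$.

Two knots are {\em $k$-equivalent} if no Vassiliev invariant of order at most
$k$ distinguishes them. It is enough to test additive invariants:

\begin{prop}[M.~Goussarov~\cite{goussarov}, K.~Habiro~\cite{habiro}]
\label{prop:additive}
Two knots are $k$-equivalent if and only if all additive Vassiliev invariants
of order at most $k$, with values in any abelian group, agree on them.
\end{prop}

\subsection{The coefficients of the Jones polynomial.}
The Jones polynomial $V$ takes the value $1$ on the unknot and satisfies
\begin{equation}\label{eq:skein}
t^{-1}V(L_+)-t\,V(L_-)=(t^{1/2}-t^{-1/2})\,V(L_0),
\end{equation}
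where $L_0$ is obtained by smoothing the crossing according to the
orientation. Substitute $t=e^h$, and for a knot $K$ write
$$
V(K)=1+\sum_{k\ge1}v_k(K)\,h^k .
$$
Then $k!\,v_k$ is an integer, and $v_k$ is a Vassiliev invariant of order at
most $k$ (J.~Birman and X.-S.~Lin~\cite{birmanlin}; see also
Lemma~\ref{lemma:jones}).

\subsection{Computing an invariant of fixed order.}
The input of an algorithm is the {\em Gauss diagram} of a knot diagram, that
is, a circle with one signed arrow for each crossing. We write $n$ for the
total number of crossings in the input. Time is measured on a random access
machine.

D.~Bar-Natan~\cite{bnpoly} showed in 1995 that an invariant of order $k$ can
be computed in time $O(n^k)$. The same bound follows from the theorem of
Goussarov, Polyak and Viro~\cite{gpv}, by which such an invariant is a linear
combination of counts of subdiagrams with at most $k$ arrows. The best general
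bound known to us is $O(n^{\lceil k/2\rceil})$ up to logarithmic factors. It
is due to D.~Bar-Natan, I.~Bar-Natan, I.~Halacheva and
N.~Scherich~\cite{bbhs}.

These results leave open whether the exponent has to grow with $k$ at all,
and we know of no earlier lower bound that does. The Jones polynomial as a
whole is $\#P$-hard~\cite{jvw}, but this does not exclude that $v_k$ can be
computed in time $2^kn^2$. Nor does the size of a subdiagram formula settle
the matter. The $k$-th coefficient of the Conway pol\-y\-no\-mi\-al is given
by a formula with $k$ arrows~\cite{ckr}, and yet all the coefficients are
read off from a single determinant.

\begin{theorem}\label{theo:w1}
With $k$ as the parameter, it is $\#W[1]$-hard to compute $v_k(K)$, and it is
$W[1]$-hard to decide whether two knots fail to be $k$-equivalent.
\end{theorem}

That is, an algorithm with running time $f(k)\,n^{O(1)}$, for any function
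$f$, would give an algorithm of the same kind for counting, respectively
detecting, the $k$-cliques of a graph. See~\cite{flumgrohe} for these notions.
The proof is given in Section~\ref{sec:proofs}.

\subsection{Constraint systems.}
A {\em graph} is finite and has no loops, but it may have multiple edges.

\begin{deff}[Constraint system]\label{def:system}
A {\em constraint system} on a graph $H$ consists of a finite set $X_u$ for
each vertex $u$, and a subset $R_e\subset X_u\times X_{u'}$ for each edge $e$
with ends $u,u'$. A {\em solution} is a choice of one $x_u\in X_u$ for every
$u$, such that $(x_u,x_{u'})\in R_e$ for every $e$. We write $Z$ for the
number of solutions and call $N=\max|X_u|$ the {\em size} of the system.
\end{deff}

The solutions are also known as colourful copies of $H$ in a vertex-coloured
graph. The {\em Exponential Time Hypothesis} (ETH)~\cite{eth} says that for
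some $\delta>0$, no algorithm decides the satisfiability of 3-CNF formulas in
$\nu$ variables in time $O(2^{\delta\nu})$. The following result is due to
D.~Marx~\cite{marx}. We use it in the form given by R.~Curticapean,
S.~D\"oring, D.~Neuen and J.~Wang~\cite{cdnw}.

\begin{prop}\label{prop:marx}
Assume ETH. There is $\alpha>0$ such that for every large $s$ there is a graph
$H_s$, with at most $s$ vertices and of maximum degree at most $4$, with the
following property. No algorithm decides in time $O(N^{\alpha s/\log s})$
whether a constraint system of size $N$ on $H_s$ has a solution.
\end{prop}

\subsection{Main results on the exponent.}\label{sec:statements}
\begin{theorem}\label{theo:eth}
Assume ETH. There is $c>0$ such that, for every sufficiently large $k$,
\begin{enumerate}
\item no algorithm computes $v_k$ in time $O(n^{ck/\log k})$, and
\item no algorithm decides in time $O(n^{ck/\log k})$ whether two knots are
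$k$-equivalent, even if they are known to be $(k-1)$-equivalent.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofs}. Note that the algorithm and
the constant in the $O$ may depend on $k$. The first statement also applies to
anything from which $v_k$ can be read off, such as the Kontsevich integral up
to degree $k$, or the coefficients of $z^0,\dots,z^k$ in the HOMFLYPT
polynomial. Some hypothesis is needed, since the whole Jones polynomial can be
computed in polynomial time if all $\#P$ functions can.

Theorems~\ref{theo:w1} and~\ref{theo:eth} follow from a construction of knots
which makes no use of any hypothesis.

\begin{theorem}\label{theo:knots}
Let $H$ be a connected graph with $m$ edges in which every vertex has degree
at least $2$, and let $k\ge 3m+2$. There is a rational number $\kappa\ne0$,
computable from $H$ and $k$, with the following property. From any constraint
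system of size $N$ on $H$ one can construct, in time $2^{O(k)}N^{O(1)}$,
diagrams of two knots $K^+$ and $K^-$ with at most $2^{O(k)}N^4$ crossings,
such that
\begin{enumerate}
\item $K^+$ and $K^-$ are $(k-1)$-equivalent,
\item $v_k(K^+)-v_k(K^-)=\kappa Z$, and
\item $K^+$ and $K^-$ are $k$-equivalent if and only if $Z=0$.
\end{enumerate}
The constants in the $O$'s are absolute.
\end{theorem}
The proof is given in Section~\ref{sec:knots}.

In the other direction, the exponent $k/2$ can be lowered for large $k$.

\begin{theorem}\label{theo:upper}
Let $\varepsilon>0$. If $k$ is sufficiently large, every integer-valued
Vassiliev invariant of order at most $k$ can be computed in time
$O(n^{(1/3+\varepsilon)k})$.
\end{theorem}

The proof is given in Section~\ref{sec:proofs}. It carries over to Gauss
diagrams a method that is known for permutation patterns~\cite{ahal,bkm}.
We do not remove the factor $\log k$ that separates
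Theorems~\ref{theo:eth} and~\ref{theo:upper}. Corollary~\ref{cor:same} shows
that to do so is the same problem as to remove the logarithm from the counting
version of Proposition~\ref{prop:marx}.

\subsection{Jumps of subdiagram counts.}
The method is related to that of O.-P.~\"Ostlund~\cite{ostlund}, who used signed counts
of subdiagrams, in the sense of Polyak and Viro~\cite{polyakviro}, to tell
classes of Reidemeister moves apart. An $\Omega_3$-move exchanges three pairs
of adjacent arrow ends. His observation is that a subdiagram contributes to
the jump of a count only if it contains both arrows of an exchanged pair. So
the jump counts much more special configurations than the function does, and
in \cite[Section~4.4]{ostlund} it turns out to be a linking number.

We make such exchanges at many places simultaneously and iterate the jump.
A subdiagram survives only if prescribed ends of its chords lie at the same
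place, and this is how the constraints get imposed.

Two ingredients are borrowed. The combinations of chord diagrams that
appear are the STU expansions of Jacobi diagrams~\cite{bnvass}. Isolating a
hard term of a linear combination of counts by inclusion and exclusion is a
standard device in counting complexity; compare~\cite{cdmarx}. The closest
earlier lower bound is that of B.~Berendsohn, L.~Kozma and D.~Marx~\cite{bkm}
for counting a permutation pattern. It concerns a single pattern, whereas a
knot invariant is a combination of patterns with many cancellations.

\subsection{Organization of the rest of the paper.}
In Section~\ref{sec:words} chord diagrams are written as words, and a
combination of chord diagrams is attached to a graph.
Section~\ref{sec:jump} contains the formula for the iterated jump, which holds
for every Vassiliev invariant. Section~\ref{sec:jones} describes the weight
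system of $v_k$.

Section~\ref{sec:knots} contains the proof of Theorem~\ref{theo:knots}. The
other three theorems are proved in Section~\ref{sec:proofs}.

\section{Chord diagrams as words.}\label{sec:words}

\subsection{Weight systems.}
The {\em chord diagram} of a singular knot is the parametrizing circle, with
the two preimages of each double point joined by a chord. We write a chord
diagram as a word, read around the circle, in which every letter occurs twice.
For any word $w$ and set of letters $S$, let $w|_S$ be the word obtained by
erasing the letters outside $S$.

Let $C$ have $k$ chords and let $v$ have order at most $k$. By~\eqref{eq:vass},
$v$ takes the same value on all singular knots with chord diagram $C$. We call
this value $W_v(C)$ and extend the {\em weight system} $W_v$ linearly. If $v$
has order at most $k-1$, then $W_v(C)=0$.

We recall the rule for products~\cite{bnvass,cdm}. If $v'$ and $v''$ are
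rational invariants of orders at most $i$ and $k-i$, then $v'v''$ has order at
most $k$, and
\begin{equation}\label{eq:product}
W_{v'v''}(C)=\sum_{|S|=i}W_{v'}(C|_S)\,W_{v''}(C|_{S^c}).
\end{equation}
The sum is over sets $S$ of chords, and $S^c$ is the complement of $S$.

\subsection{Commutators.}
An {\em iterated commutator} on a non-empty finite set $A$ of letters is an
element of the free associative ring on $A$, defined as follows. If $A$ has one
letter, it is that letter. Otherwise it is $[P',P'']=P'P''-P''P'$, where $P'$
and $P''$ are iterated commutators on the two parts of a partition of $A$.
Thus it is a sum $\sum_w\epsilon(w)\,w$ of $2^{|A|-1}$ words with signs, and
every letter occurs once in each word.

\begin{lemma}\label{lemma:cancel}
Let $\sum_w\epsilon(w)\,w$ be an iterated commutator on $A$, and let
$B_1,\dots,B_r$ be a partition of $A$ into $r\ge2$ non-empty blocks. Then
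$$
\sum_w\epsilon(w)\;w|_{B_1}\otimes\dots\otimes w|_{B_r}=0 .
$$
\end{lemma}
\subsubsection*{Proof:}
Let $\phi$ be the homomorphism from the free ring on $A$ to the tensor product
of the free rings on the $B_i$ that puts each letter in its own factor. The
sum is the image of the commutator under $\phi$. An iterated commutator whose
letters belong to one block is sent into one factor. If its letters meet
several blocks, it is sent to $0$. Indeed, write it as $[P',P'']$. If $P'$ or
$P''$ meets several blocks, use induction. If not, then $\phi(P')$ and
$\phi(P'')$ lie in different factors, and so they commute.\hfill$\Box$

\subsection{Bracketed graphs.}
\begin{deff}[Bracketing]\label{def:bracket}
Let $\Gamma$ be a graph with $k$ edges and no isolated vertices. A
{\em bracketing} of $\Gamma$ is an ordering $u_1,\dots,u_p$ of the vertices,
together with an iterated commutator $P_u$ on the set of edges at $u$, for
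each vertex $u$. Its {\em expansion} is the product
$$
D=P_{u_1}P_{u_2}\cdots P_{u_p}.
$$
\end{deff}
Every edge has two ends, so $D$ is a linear combination of chord diagrams with
$k$ chords.

\begin{ex}[A double edge]\label{ex:double}\rm
Let $\Gamma$ consist of two vertices joined by edges $a$ and $b$, and put
$[a,b]$ at both vertices. Then $D=abab-abba-baab+baba$.
\end{ex}

\begin{lemma}\label{lemma:primitive}
Let $D$ be the expansion of a bracketing of a connected graph with $k$ edges.
If $v'$ and $v''$ are rational invariants of orders at most $i$ and $k-i$,
where $0<i<k$, then $W_{v'v''}(D)=0$.
\end{lemma}
\subsubsection*{Proof:}
Fix a set $S$ of $i$ edges. The map $w\mapsto w|_S\otimes w|_{S^c}$ extends to
a ring homomorphism, so it takes $D$ to the product of the images of the
$P_u$. Since the graph is connected, some vertex $u$ has edges in both $S$ and
$S^c$. The image of this $P_u$ is $0$ by Lemma~\ref{lemma:cancel}. Hence the
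term of each $S$ in~\eqref{eq:product} vanishes on $D$.\hfill$\Box$

\section{A formula for the iterated jump.}\label{sec:jump}

\begin{prop}[The jump formula]\label{prop:jump}
Let $D$ be the expansion of a bracketing of a graph $\Gamma$ with $k$ edges.
Consider a constraint system on $\Gamma$ with $Z$ solutions, and put
$\mu=\sum_e|R_e|$. There is a list of at most $8^k$ signs $\epsilon_i$ and
knots $K_i$ such that
$$
\sum_i\epsilon_i\,v(K_i)=Z\cdot W_v(D)
$$
for every Vassiliev invariant $v$ of order at most $k$. Each $K_i$ has a
diagram with at most $4\mu^2$ crossings, which can be constructed in time
polynomial in $k$ and in the length of the constraint system.
\end{prop}

The proof uses two lemmas. The first draws a chord diagram as a singular knot.
The second extracts a count of subdiagrams from the values of $v$ on the
resolutions of that singular knot.

\begin{lemma}\label{lemma:draw}
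From a chord diagram with $\mu$ chords one can construct, in polynomial time,
a diagram of a singular knot that has this chord diagram and has at most
$4\mu^2$ crossings and double points in all.
\end{lemma}
\subsubsection*{Proof:}
Write the word along a horizontal segment, and close the segment by an arc in
the lower half plane. Join the two ends of the $i$-th chord by a path that
rises vertically to height $i$, runs horizontally, and descends vertically.
Two such paths cross at most twice.

Push a thin finger of the curve along each path, from its left end, until the
tip has just passed the segment at the right end. Each finger meets the
segment in two new points, and each crossing of two paths produces four new
points. The total is at most $2\mu+8\binom{\mu}{2}\le4\mu^2$. Make one of the
two points at each tip a double point, and make all the other points crossings
in any way. One preimage of the double point lies on the finger, which has
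taken the place of the left end of the chord. The other lies next to the right
end.\hfill$\Box$

\medskip
Suppose that the chords of a chord diagram $C$ are divided into $k$ classes.
A {\em transversal} is a set of chords with exactly one chord from each class.
Let $K$ be a singular knot with chord diagram $C$. For a set $J$ of classes,
let $K_J$ be the knot obtained by resolving the double points positively in
the classes of $J$, and negatively in the other classes.

\begin{lemma}\label{lemma:transversal}
If $v$ has order at most $k$, then
$$
\sum_J(-1)^{k-|J|}\,v(K_J)=\sum_{T\ \mathrm{transversal}}W_v(C|_T).
$$
\end{lemma}
\subsubsection*{Proof:}
For a set $T$ of chords, let $K^T$ be obtained from $K$ by keeping the double
points in $T$ and resolving the others negatively. Use~\eqref{eq:vass} in the
form $v(K_+)=v(K_-)+v(K_\times)$ at every positively resolved point. This
shows that $v(K_J)$ is the sum of $v(K^T)$ over all $T$ contained in the union
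of the classes in $J$.

In the alternating sum over $J$, the coefficient of $v(K^T)$ is $1$ if $T$
meets every class, and $0$ otherwise. A set $T$ that meets every class is
either a transversal, and then $v(K^T)=W_v(C|_T)$, or has more than $k$
elements, and then $v(K^T)=0$.\hfill$\Box$

\subsubsection*{Proof of Proposition~\ref{prop:jump}:}
We use one chord $(e,\rho)$ for each edge $e$ and each $\rho\in R_e$. The
chords with the same $e$ form a class, so there are $\mu$ chords in $k$
classes. If $u$ is an end of $e$, let $\rho(u)\in X_u$ be the corresponding
coordinate of $\rho$.

Order each $X_u$ and each $R_e$ linearly. For $x\in X_u$ and an edge $e$ at
$u$, let $c(u,x,e)$ be the word that lists, in increasing order, the chords
$(e,\rho)$ with $\rho(u)=x$. For a word $w_u=e_1\cdots e_d$ occurring in $P_u$,
put
$$
C_u(w_u)=\prod_{x\in X_u}c(u,x,e_1)\,c(u,x,e_2)\cdots c(u,x,e_d),
$$
where the product is taken in the order of $X_u$. So there is one place on the
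circle for each $x$, and $w_u$ tells in which order the classes come at each
place. Changing $w_u$ exchanges adjacent groups of chord ends at all these
places at once.

Choose a word $w_u$ in $P_u$ for every $u$. Call the choice $w$, and let
$\epsilon(w)$ be the product of the signs of the chosen words. There are at
most $\prod_u2^{\deg u-1}\le4^k$ choices. The word
$$
C(w)=C_{u_1}(w_{u_1})\cdots C_{u_p}(w_{u_p})
$$
is a chord diagram, since $(e,\rho)$ occurs once for each end of $e$. Draw it
as a singular knot $K(w)$ by Lemma~\ref{lemma:draw}. Our list consists of the
knots $K(w)_J$ with the signs $(-1)^{k-|J|}\epsilon(w)$. It has at most
$4^k2^k$ entries. By Lemma~\ref{lemma:transversal},
\begin{equation}\label{eq:sumT}
\sum_i\epsilon_i\,v(K_i)=
\sum_{T}W_v\Bigl(\sum_w\epsilon(w)\,C(w)|_T\Bigr).
\end{equation}

Fix a transversal $T$, that is, an element $\rho_e\in R_e$ for each edge $e$.
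Rename the chord $(e,\rho_e)$ by the letter $e$. Divide the edges at a vertex
$u$ into non-empty blocks $B_1,\dots,B_r$ according to the value of
$\rho_e(u)$, in the order of $X_u$. Then
$$
C_u(w_u)|_T=w_u|_{B_1}\,w_u|_{B_2}\cdots w_u|_{B_r}.
$$
The signed sum of these words over $w_u$ is $P_u$ if $r=1$. It is $0$ if
$r\ge2$, by Lemma~\ref{lemma:cancel}.

The inner sum in~\eqref{eq:sumT} is the product of these signed sums over all
vertices. Hence it is $D$ if, at every vertex $u$, all the values $\rho_e(u)$
agree, and it is $0$ otherwise. Since $\Gamma$ has no isolated vertices, the
transversals of the first kind correspond bijectively to the solutions of the
constraint system.\hfill$\Box$

\section{The weight system of the Jones polynomial.}\label{sec:jones}
The jump formula is of use only if $W_v(D)\ne0$. To check this for $v_k$ we
write its weight system, which is the well-known $\mathfrak{sl}_2$ weight
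system~\cite{bnvass,cdm}, in terms of quaternions.

Let $Q=\{q_1,q_2,q_3\}$ be the three standard imaginary units. Put
$\omega(1)=3/2$, and $\omega(q)=1/2$ for $q\in Q$. If $f$ assigns a quaternion
to each letter, we also write $f$ for the ring homomorphism that it defines.

\begin{lemma}\label{lemma:jones}
The invariant $v_k$ has order at most $k$. If $C$ has $k$ chords, then
$$
W_{v_k}(C)=\sum_f\Bigl(\prod_e\omega(f(e))\Bigr)\re f(C),
$$
where $e$ runs over the chords and $f$ over all maps from the chords to
$\{1\}\cup Q$.
\end{lemma}
\subsubsection*{Proof:}
Relation~\eqref{eq:skein} can be written
$$
V(L_+)-V(L_-)=(1-e^{-h})V(L_+)+(e^h-1)V(L_-)+(e^{h/2}-e^{-h/2})V(L_0).
$$
All three coefficients are $h+O(h^2)$. Applying this at every double point, we
see that $V$ is divisible by $h^l$ on a singular knot with $l$ double points.
So $v_k$ has order at most $k$. At $h=0$, a link with $c$ components has
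$V=(-2)^{c-1}$. Let $c(S)$ be the number of components obtained by smoothing
the double points in a set $S$. Each smoothing changes this number by $\pm1$,
and so
$$
W_{v_k}(C)=\sum_S2^{k-|S|}(-2)^{c(S)-1}
=\frac12\sum_S2^{k-|S|}(-1)^{|S|}\,2^{c(S)}.
$$

Attach to each chord a tensor product of two $2\times2$ matrices. Place the
factors at the two ends of the chord, multiply along the word, and take the
trace. Extend this multilinearly. Let $E_{ab}$ be the matrix units. Suppose
that the chords in $S$ get $\tau=\sum_{a,b}E_{ab}\otimes E_{ba}$ and the others
get $1\otimes1$. Then the matrix index is constant along each component of the
smoothing, and the result is $2^{c(S)}$. Hence $W_{v_k}(C)$ is half of the
result obtained when every chord gets $2(1\otimes1)-\tau$.

In the usual representation of the quaternions by complex $2\times2$ matrices,
half the trace is the real part, and
$\tau=\frac12\bigl(1\otimes1-\sum_{q\in Q}q\otimes q\bigr)$. Therefore
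$$
2(1\otimes1)-\tau=\tfrac32\,(1\otimes1)+\tfrac12\sum_{q\in Q}q\otimes q ,
$$
which gives the formula.\hfill$\Box$

\medskip
An iterated commutator on two or more letters vanishes if one of the letters
is replaced by $1$. So if $D$ is the expansion of a bracketing of a graph with
$k$ edges in which all degrees are at least $2$, then
\begin{equation}\label{eq:quat}
W_{v_k}(D)=2^{-k}\sum_{f:\,\text{edges}\to Q}\re f(D).
\end{equation}

\begin{ex}[The size of an intersection]\rm
For the double edge in Example~\ref{ex:double} we get
$W_{v_2}(D)=\frac14\sum_{a,b\in Q}[a,b]^2=-6$. A constraint system on this
graph has $Z=|R_a\cap R_b|$. The jump formula thus expresses
$-6\,|R_a\cap R_b|$ as a signed sum of $16$ values of $v_2$.
\end{ex}

\section{Proof of Theorem~\ref{theo:knots}.}\label{sec:knots}
The terms in~\eqref{eq:quat} can have both signs. We shall replace $H$ by a
graph $\Gamma$ that carries the same solutions, and for which there is no
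cancellation.

\subsection{The graph $\Gamma$.}
If $k-3m$ is odd, then it is at least $3$. In this case we duplicate one edge
of $H$ together with its constraint. This increases $m$ by one and does not
change $Z$. So we may assume that $k=3m+2r$ with $r\ge0$.

Replace each vertex $u$ of $H$ by a cycle with one vertex $(u,e)$ for each edge
$e$ at $u$. These cycles have length at least $2$. Call their edges {\em ring
edges}. For each edge $e$ of $H$, with ends $u$ and $u'$, join $(u,e)$ to
$(u',e)$ by an edge, which we call a {\em rung}. Then repeat the following step
$r$ times. Replace a ring edge by a path of three edges, and call the middle
edge a rung and the two outer edges ring edges.

The resulting graph $\Gamma$ is connected and has $3m+2r=k$ edges. It has $m+r$
rungs. Every vertex lies on exactly one rung, and on one or two ring edges.

Give each vertex on the subdivided cycle of $u$ the set $X_u$, and give each
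edge of this cycle the diagonal of $X_u\times X_u$. Give the rung that comes
from an edge $e$ of $H$ the set $R_e$. This constraint system on $\Gamma$ has
$Z$ solutions, and it has $\mu\le kN^2$.

\subsection{The bracketings.}
At a vertex with rung $z$ and ring edges $a,b$, taken in some fixed order, we
put the commutator $[[a,z],b]$. At a vertex with rung $z$ and a single ring
edge $a$ we put $[a,z]$. Let $P_z$ and $P'_z$ be the commutators at the two
ends of the rung $z$.

Fix an order of the rungs, and list the vertices rung by rung. The two ends of
each rung can be listed in two ways, so we get $2^{m+r}$ bracketings of
$\Gamma$. The sum of their expansions is
$$
\Delta=\prod_{\text{rungs }z}\bigl(P_zP'_z+P'_zP_z\bigr).
$$
Put $\kappa=W_{v_k}(\Delta)$. This number is computed from $H$ and $k$
by~\eqref{eq:quat}.

\begin{lemma}\label{lemma:nonzero}
$\kappa\ne0$.
\end{lemma}
\subsubsection*{Proof:}
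We identify the imaginary quaternions with $\mathbb R^3$, so that $Q$ is an
orthonormal basis. Then $[x,y]=2\,x\times y$ and $xy+yx=-2\ip{x}{y}$.

Fix the values of $f$ in $Q$ on the ring edges. A rung $z$ occurs only in its
own factor of $\Delta$, so we can sum over its value inside that factor. To
simplify the notation we write $a$ for $f(a)$, and so on.

If $z$ comes from an edge of $H$, then
$$
P_z=[[a,z],b]=4\bigl(\ip ab z-\ip zb a\bigr),\qquad
P'_z=[[c,z],d]=4\bigl(\ip cd z-\ip zd c\bigr).
$$
Summing over $z\in Q$, we get
\begin{align*}
\sum_z(P_zP'_z+P'_zP_z)
&=-32\bigl(3\ip ab\ip cd-2\ip ab\ip cd+\ip ac\ip bd\bigr)\\
&=-32\bigl(\ip ab\ip cd+\ip ac\ip bd\bigr).
\end{align*}
If $z$ comes from a subdivision, then $P_z=2\,a\times z$ and
$P'_z=2\,b\times z$, and
$$
\sum_z(P_zP'_z+P'_zP_z)=-8\sum_z\bigl(\ip ab-\ip az\ip bz\bigr)=-16\ip ab .
$$

All the inner products are $0$ or $1$. So every factor becomes a real number
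that is at most $0$. When all ring edges have the same value, every factor is
negative. Hence $(-1)^{m+r}\kappa$ is a sum of non-negative terms, some of
which are positive.\hfill$\Box$

\subsection{The knots $K^+$ and $K^-$.}
Apply Proposition~\ref{prop:jump} to each of the $2^{m+r}\le2^{k/2}$
bracketings, and join the lists. The joint list has at most $12^k$ entries,
each with at most $4k^2N^4$ crossings. Let $K^+$ be the connected sum of the
entries with sign $+$, and let $K^-$ be the connected sum of those with sign
$-$. The bounds on the time and on the number of crossings follow. For every
additive invariant $v$ of order at most $k$ we have
\begin{equation}\label{eq:difference}
v(K^+)-v(K^-)=Z\cdot W_v(\Delta).
\end{equation}

The right side vanishes if $v$ has order at most $k-1$. By
Proposition~\ref{prop:additive}, this proves statement~1. It also vanishes for
every $v$ if $Z=0$, and then $K^+$ and $K^-$ are $k$-equivalent.

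The invariant $v_k$ is not additive in general, so we pass to the logarithm.
Write $\log V=\sum_{i\ge1}\ell_ih^i$. The Jones polynomial is multiplicative
under connected sum, so each $\ell_i$ is additive. The difference $\ell_i-v_i$
is a rational linear combination of products $v_{i_1}\cdots v_{i_j}$ with
$j\ge2$ and $i_1+\dots+i_j=i$. Hence $\ell_i$ has order at most $i$. Since
$\Gamma$ is connected, Lemma~\ref{lemma:primitive} gives
$$
W_{\ell_k}(\Delta)=W_{v_k}(\Delta)=\kappa .
$$
Now~\eqref{eq:difference} says that
$\log V(K^+)-\log V(K^-)=\kappa Z\,h^k+O(h^{k+1})$. Since $V(K^-)=1+O(h)$, we
get
$$
V(K^+)-V(K^-)=\kappa Z\,h^k+O(h^{k+1}).
$$
This is statement~2. By Lemma~\ref{lemma:nonzero}, $v_k$ distinguishes $K^+$
from $K^-$ if $Z\ne0$. This completes the proof of statement~3, and of
Theorem~\ref{theo:knots}.\hfill$\Box$

\section{Proof of Theorems~\ref{theo:w1}, \ref{theo:eth}
and~\ref{theo:upper}.}\label{sec:proofs}

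\subsection{Proof of Theorem~\ref{theo:w1}.}
Let $G$ be a graph with $N$ vertices, and let $s\ge3$. Take $H$ to be the
complete graph on $s$ vertices. Let each $X_u$ be the vertex set of $G$, and
let each $R_e$ be the set of pairs of adjacent vertices. Then $Z$ is $s!$ times
the number of $s$-cliques in $G$.

Apply Theorem~\ref{theo:knots} with $k=3\binom s2+2$. The number of cliques is
$$
\frac{v_k(K^+)-v_k(K^-)}{s!\,\kappa},
$$
and $G$ has an $s$-clique if and only if $K^+$ and $K^-$ are not
$k$-equivalent. The knots are constructed in time $2^{O(k)}N^{O(1)}$, and $k$
depends only on $s$. With $s$ as the parameter, counting cliques is
$\#W[1]$-complete and detecting them is
$W[1]$-complete~\cite{flumgrohe}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:eth}.}\label{sec:ethproof}
Let $k$ be large and put $s=\lfloor(k-2)/9\rfloor$. The graph $H_s$ in
Proposition~\ref{prop:marx} has at most $2s$ edges. Add a cycle through all its
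vertices, and allow all pairs on the new edges. This does not change the
solutions of a constraint system. The new graph is connected, has all degrees
at least $2$, and has $m\le3s$ edges. Hence $3m+2\le k$, and
Theorem~\ref{theo:knots} applies.

Suppose that one of the two problems can be solved in time $O(n^\gamma)$.
Apply this algorithm to $K^+$ and $K^-$, which are $(k-1)$-equivalent and have
$O(N^4)$ crossings, since $k$ is fixed. We then decide whether $Z=0$ in time
$O(N^{4\gamma}+N^b)$, where $b$ is an absolute constant that accounts for the
construction. For large $k$ we have $\alpha s/\log s>b$. So
Proposition~\ref{prop:marx} gives $4\gamma>\alpha s/\log s$. For large $k$ this
implies $\gamma>ck/\log k$ with $c=\alpha/40$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:upper}.}\label{sec:upperproof}
Choose a base point on the Gauss diagram, and number the arrow ends from $1$ to
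$2n$. By~\cite{gpv}, an integer-valued invariant of order at most $k$ is a
fixed finite linear combination of functions of the following kind. For a based
diagram $A$ with $l\le k$ signed arrows, the function counts the subdiagrams
isomorphic to $A$.

Such a count is the number of solutions of a constraint system of size $2n$.
Take one vertex for each of the $2l$ arrow ends of $A$, with
$X_u=\{1,\dots,2n\}$. Join consecutive ends by an edge that requires their
values to increase. Join the tail and the head of each arrow by an edge that
requires their values to be the tail and the head of an arrow with the same
sign. This graph has at most $2k$ vertices and at most $3k$ edges, and all
degrees are at most $3$.

F.~Fomin and K.~H{\o}ie~\cite{fominhoie} proved that for every $\eta>0$, a
graph of maximum degree at most $3$ with $p$ vertices has pathwidth at most
$(1/6+\eta)p$, provided that $p$ is large enough. We add isolated vertices, if
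necessary, and apply this with $p=2k$ and $\eta=\varepsilon/4$. So our graph
has a path decomposition of width $w\le(1/3+\varepsilon/2)k$.

Go through the bags of the decomposition in order. For each assignment of
values to the current bag, store the number of ways to extend it to a solution
on the vertices met so far. This takes $O(n^{w+1})$ operations on integers with
$O(\log n)$ digits. For large $k$ the total time is
$O(n^{(1/3+\varepsilon)k})$.\hfill$\Box$

\subsection{The remaining logarithm.}
Let $\gamma_{\mathrm{knot}}(k)$ be the infimum of all $\gamma$ such that every
integer-valued Vassiliev invariant of order at most $k$ can be computed in time
$O(n^\gamma)$. Let $\gamma_{\mathrm{graph}}(m)$ be the infimum of all $\gamma$
such that, on every graph with at most $m$ edges, the solutions of a constraint
system of size $N$ can be counted in time $O(N^\gamma)$.

\begin{cor}\label{cor:same}
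There is an absolute constant $b$ such that, for all $k,m\ge1$,
$$
\gamma_{\mathrm{knot}}(k)\le\gamma_{\mathrm{graph}}(3k)+b,\qquad
\gamma_{\mathrm{graph}}(m)\le4\,\gamma_{\mathrm{knot}}(9m+2)+b .
$$
In particular, one of the two exponents grows linearly if and only if the other
does.
\end{cor}
\subsubsection*{Proof:}
The first inequality follows from the constraint systems in
Section~\ref{sec:upperproof}. For the second, note that an isolated vertex $u$
only multiplies $Z$ by $|X_u|$. A graph with at most $m$ edges and no isolated
vertices has at most $2m$ vertices. After a cycle is added as in
Section~\ref{sec:ethproof}, it has at most $3m$ edges. Theorem~\ref{theo:knots},
with $k=9m+2$, then recovers $Z$ from the values of the integer-valued
invariant $k!\,v_k$ on two knots with $O(N^4)$ crossings.\hfill$\Box$

\end{document}
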